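\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title[Superquadratic mean field games in every dimension]{Stationary mean field games with superquadratic Hamiltonian: regularity in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the stationary second order mean field game system with Hamiltonian $|p|^\gamma/\gamma+b(x)\cdot p$ and local coupling $m^\alpha+V(x)$. For $0<\alpha\le1$ and $2<\gamma\le 3+\sqrt5$, and up to $\gamma=6$ for the linear coupling, we bound the density and the gradient of the value function locally in terms of the mass. This holds in every dimension $N$ and whatever happens at the boundary. For these Hamiltonians, earlier results required $\alpha$ to be of order $1/N$. We deduce existence and uniqueness of classical solutions on the torus and, for confined agents, in bounded domains which need not be smooth. The proof rests on a maximum principle for the pair formed by the density and the gradient.
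\end{abstract}

\maketitle

\section{Introduction}

Mean field games, due to Lasry and Lions \cite{LL} and to Huang, Caines and Malham\'e \cite{HCM}, model the equilibria of a continuum of small optimizing agents. Suppose the agents minimize a long time average cost and dislike the crowd at their own position. The model system is then
\begin{equation}\label{mfg}
\begin{cases}
-\Delta u+\frac1\gamma|Du|^\gamma+b(x)\cdot Du+\lambda=m^\alpha+V(x),\\[2pt]
-\Delta m-\dive\big(m\,(|Du|^{\gamma-2}Du+b(x))\big)=0 .
\end{cases}
\end{equation}
Here $x$ ranges over an open set $\Omega\subset\R^N$ or over a flat torus, $u$ is the value function, $m$ is the density of the agents and $\lambda\in\R$ is the average cost.

Porretta and Ricciardi \cite{PR} built a theory of time-dependent systems in bounded domains with no boundary condition, the agents being kept inside by the dynamics. There, as in much of the literature, regularity comes from the coupling. It is uniformly bounded in their existence theorem, and it takes values in bounded subsets of $W^{1,\infty}$ or $W^{2,\infty}$ when they prove that $Du$ and $m$ are bounded. The coupling $m^\alpha$ has none of these properties. Weak solutions exist for such couplings (see e.g.\ \cite{MS}), but their smoothness is a basic question of the theory, already far from the boundary.

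For $\gamma=2$ the Hopf--Cole transform gives smooth solutions in any dimension, see \cite{CLLP}. For other values of $\gamma$, the known approach is to find an integral bound on $m^\alpha$ and to insert it in an estimate for the Hamilton--Jacobi equation, as in \cite{PV,Ci}. The maximal regularity theorem of Cirant and Goffi \cite{CG1} is the sharp form of the second step. With it, Goffi and Pediconi \cite{GP} obtained classical solutions when
\begin{equation}\label{known}
\alpha<\frac{\gamma'}{N-2-\gamma'},\qquad \gamma'=\frac{\gamma}{\gamma-1}.
\end{equation}
See also \cite{Ko} for the endpoint case of maximal regularity and \cite{Go} for $N=2$. To our knowledge, for $\gamma>2$ every available range of exponents shrinks to zero like $1/N$. For instance, \eqref{known} never covers the linear coupling if $\gamma>2$ and $N\ge6$. Cirant and Goffi \cite{CG2}, who deal with the time-dependent problem, ask whether such restrictions can be removed in all dimensions, as in the quadratic case.

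We remove the restriction on the dimension for the stationary system \eqref{mfg} when $0<\alpha\le1$ and $2<\gamma\le3+\sqrt5$, or when $\alpha=1$ and $2<\gamma\le6$. For these exponents and \emph{every} $N$, we prove the following.
\begin{itemize}
\item[(a)] On compact subsets of $\Omega$, $Du$ and $m$ are bounded in terms of the mass of $m$, of $\lambda$ and of interior norms of $b$ and $V$. Nothing is assumed at the boundary.
\item[(b)] On the torus, the system has a unique classical solution.
\item[(c)] In a bounded domain whose boundary has measure zero, the equilibrium of agents confined to the domain is a classical solution.
\end{itemize}

The proof does not treat the two equations separately. We construct a compact region in the variables $(m^\alpha,Du)$, whose dilations cannot be touched from inside by a solution. If $b=V=\lambda=0$, each pair $u=p\cdot x$, $m^\alpha=|p|^\gamma/\gamma$ is a solution, and these states force the region to have a corner with prescribed slopes. Two faces leave the corner. One lies where $\Delta u<0$ and bounds $m$. The other lies where $\Delta u>0$ and bounds $Du$. Each face satisfies a maximum principle only on its own side. To localize, we let the size of the region depend slowly on $x$ and $u$. The resulting first order errors are then cancelled on both faces by one and the same shift of the corner.

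Several classical ideas enter here. Invariant regions for parabolic systems are due to Chueh, Conley and Smoller \cite{CCS}, and were applied to one-dimensional forward--forward mean field games in \cite{GNS}. Pointwise inequalities between a solution and its gradient recall Modica's estimate \cite{Mo}. The weights belong to Bernstein's method, as used in \cite{LP,PR}, and the shift is a corrector in the spirit of Evans' perturbed test functions \cite{Ev}. Confined ergodic games with at most quadratic Hamiltonians are studied in \cite{PR2}.

The result does not settle the whole question. We prove nothing for $\alpha>1$, for $\gamma<2$ or large $\gamma$, or for the time-dependent problem. The radial symmetry of the leading part of the Hamiltonian is used in an essential way.

Section 2 contains the assumptions and the statements. The region is constructed in Section 3, and the interior estimates are proved in Section 4. Sections 5 and 6 deal with the torus and with bounded domains. One computation is left to the Appendix.

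\section{Preliminaries: assumptions and examples}

For symmetric matrices we write $X:Y=\tr(XY)$ and $|X|^2=X:X$. For $p\in\R^N$ we put $r=|p|$, $\hat p=p/r$ and
\[
H(p)=\frac{r^\gamma}{\gamma},\qquad H_p=r^{\gamma-2}p,\qquad H_{pp}=r^{\gamma-2}\big(I+(\gamma-2)\,\hat p\otimes\hat p\big).
\]
A radial function of $p$ is identified with its profile, a function of $r$. The letter $C$ denotes constants which may change from one occurrence to the next.

\subsection{Standing assumptions}
The dimension $N\ge1$ is arbitrary. The vector field $b$ and the function $V$ are of class $C^2$. The exponents satisfy
\begin{equation}\label{range}
0<\alpha\le1,\qquad\gamma>2,\qquad(\gamma-1)(\gamma-2)<(3\gamma-2)\Lambda,
\end{equation}
where
\[
\Lambda:=\Big(1+\frac{\alpha(\gamma-2)}{\gamma}\Big)^{1/2}\in(1,\sqrt2).
\]
Since $\Lambda>1$, the last condition in \eqref{range} holds for every $\alpha$ if $\gamma\le3+\sqrt5$. If $\alpha=1$, it also holds for $5\le\gamma\le6$, because then $(\gamma-1)(\gamma-2)/(3\gamma-2)\le5/4<\sqrt{8/5}\le\Lambda$.

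A \emph{classical solution} of \eqref{mfg} is a triple $(u,m,\lambda)$ with $u\in C^3$, $m\in C^2$ and $m>0$. We use two consequences of linear elliptic theory \cite[Chapters 6, 8 and 9]{GT}.
\begin{itemize}
\item[(E1)] A local bound on $Du$ gives Harnack's inequality and local H\"older estimates for $m$.
\item[(E2)] A solution with $u\in W^{2,q}_{loc}$, $m\in W^{1,q}_{loc}$, $q>N$ and $m>0$ is classical. Local bounds on $Du$, $m$, $1/m$ and $\lambda$ give local bounds on $Du$ and $m$ in $C^{2,\vartheta}$, for some $\vartheta>0$.
\end{itemize}

\subsection{Short statement of the main results}

\begin{thm}\label{teo1}
Assume \eqref{range}. Let $(u,m,\lambda)$ be a classical solution of \eqref{mfg} in $\Omega$, and let $\Omega''\subset\subset\Omega'\subset\subset\Omega$ be open sets. Then
\[
\sup_{\Omega''}\big(|Du|+m\big)\le C,
\]
where $C$ depends only on $N,\gamma,\alpha,\Omega',\Omega''$ and on upper bounds for $|\lambda|$, $\|b\|_{C^2(\Omega')}$, $\|V\|_{C^2(\Omega')}$ and $\int_{\Omega'}m\,dx$.
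\end{thm}

\begin{thm}\label{teo2}
Assume \eqref{range}, and let $b,V$ be of class $C^2$ on a flat torus $\T^N$. Then \eqref{mfg} has one and only one classical solution on $\T^N$ with $\int m\,dx=1$ and $\int u\,dx=0$.
\end{thm}

For the third result, let $L(x,v)=|v+b(x)|^{\gamma'}/\gamma'$ and
\[
\cE(m,w)=\int\Big(mL\Big(x,\frac wm\Big)+\frac{m^{1+\alpha}}{1+\alpha}+Vm\Big)dx .
\]
Where $m=0$, the first term is $0$ if $w=0$ and $+\infty$ otherwise. We say that $(m,w)$ is \emph{confined to} $\Omega$ if $m\in L^{1+\alpha}(\R^N)$ is a probability density, $w\in L^1(\R^N;\R^N)$, both vanish outside $\Omega$, and $\Delta m=\dive w$ in the sense of distributions in the whole of $\R^N$. The last requirement expresses that no agent crosses $\partial\Omega$.

\begin{thm}\label{teo3}
Assume \eqref{range}. Let $\Omega$ be a bounded connected open set with $|\partial\Omega|=0$, and let $b,V\in C^2(\R^N)$. Then $\cE$ has a unique minimizer $(m,w)$ among the pairs confined to $\Omega$. Moreover, there are $u$ and $\lambda$ such that $(u,m,\lambda)$ is a classical solution of \eqref{mfg} in $\Omega$ and $w=-m(H_p(Du)+b)$.
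\end{thm}

\subsection{Probabilistic interpretation and examples}
An agent chooses the drift $v_t$ in $dX_t=v_t\,dt+\sqrt2\,dB_t$, and minimizes the long time average of $L(X_t,v_t)+m(X_t)^\alpha+V(X_t)$. The optimal feedback is $-H_p(Du)-b$, and at equilibrium $m$ is the invariant density of the resulting diffusion. Theorem \ref{teo1} bounds both the feedback and the density.

The theorems apply, in every dimension, to the Hamiltonians $|p|^3/3$, $|p|^4/4$ and $|p|^5/5$ with the couplings $m$ or $\sqrt m$. In Theorem \ref{teo1}, $b$ and $V$ may blow up at $\partial\Omega$. This is the case for the drifts which make a domain invariant for a nondegenerate diffusion, see \cite[Example 1]{PR}.

\section{An invariant region for the density and the gradient}

In this section and the next we absorb $\lambda$ into $V$. Put $F=m^\alpha$ and $\beta=\frac1\alpha-1\ge0$. Then \eqref{mfg} reads
\begin{align}
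\Delta u&=H(Du)+b\cdot Du-F-V,\label{equ}\\
-\Delta F&=(H_p(Du)+b)\cdot DF+\alpha F\big(H_{pp}(Du):D^2u+\dive b\big)+\beta\frac{|DF|^2}{F}.\label{eqF}
\end{align}
For a radial function $G=G(p)$ and a symmetric matrix $X$ we define
\[
\cL[G](p,X)=\alpha G\,H_{pp}:X+(2H_p-DG)\cdot X\,DG+\tr(D^2G\,X^2).
\]
To see its role, suppose that $b=V=0$ and that $F$ and $G(Du)$ agree to first order at a point. At that point $\Delta(G(Du)-F)=\cL[G]+\beta|X\,DG|^2/G$, with $p=Du$ and $X=D^2u$, while $\tr X=H-G$.

Given two radial functions $G^+$ and $G^-$, we therefore set
\[
\cL^+=\cL[G^+]+\beta\frac{|X\,DG^+|^2}{G^+},\qquad \cL^-=-\cL[G^-].
\]

\begin{prop}\label{region}
Assume \eqref{range}. There exist $r_1\in(0,1)$, constants $c_0,C_0>0$ and continuous radial functions $G^\pm$ on $\{|p|\le1\}$, depending only on $N,\gamma,\alpha$, with the following properties.
\begin{itemize}
\item[(i)] $G^+$ is of class $C^2$ on $\{|p|\le1\}$ and $G^+\ge1/\gamma$. The function $G^-$ is of class $C^2$ on $\{r_1\le|p|\le1\}$, $G^-\le H$, and $G^-\le-c_0$ for $|p|\le r_1$.
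\item[(ii)] $G^\pm(1)=1/\gamma$ and $(G^\pm)'(1)=1\mp\Lambda$.
\item[(iii)] Let $|p|\le1$, with $|p|\ge r_1$ for the minus sign. Let $X$ be symmetric and put $e=\tr X-H(p)+G^\pm(p)$. Then
\begin{equation}\label{key}
\cL^\pm(p,X)\le-c_0\big(|X|^2+1-|p|\big)\pm\frac\alpha\gamma\,e+C_0\,e^2 .
\end{equation}
\end{itemize}
\end{prop}

The function $G^+$ is obtained from the next lemma, whose proof is in the Appendix. For a positive function $M(r)$ we write
\begin{align*}
B_M&=(\gamma-2)r^{\gamma-2}M+2r^{\gamma-1}M'-\frac\alpha\gamma M^{\alpha-1}(M')^2,\\
P_M&=\frac1\gamma\,r^{\gamma-2}M\,(M^\alpha-r^\gamma).
\end{align*}

\begin{lem}\label{profile}
Assume \eqref{range}. There is $M\in C^2([0,1])\cap C^\infty((0,1])$ such that $M(1)=1$, $M'(1)=-\frac\gamma\alpha(\Lambda-1)$, $B_M(1)=0$,
\[
-Cr^{\gamma-1}\le M'<0,\qquad -Cr^{\gamma-2}\le M''<0\qquad\text{in }(0,1],
\]
and $B_M^2<4|M''|P_M$ in $(0,1)$.
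\end{lem}

\begin{proof}[Proof of Proposition \ref{region}]
Below, $c$ denotes positive constants depending on $N,\gamma,\alpha$.

\emph{Step 1: it is enough to prove \eqref{key} for $e=0$.} Write $X=X_0+\frac eN I$. Then
\[
\cL^\pm(p,X)=\cL^\pm(p,X_0)\pm\frac eN\Big(\alpha G^\pm\tr H_{pp}+(2H_p-DG^\pm)\cdot DG^\pm\Big)+O\big(|e||X_0|+e^2\big).
\]
The expression in brackets is bounded, and it is Lipschitz near $r=1$. By (ii), its value at $r=1$ is
\[
\frac\alpha\gamma(N+\gamma-2)+1-\Lambda^2=\frac\alpha\gamma N .
\]
So the second term is $\pm\frac\alpha\gamma e+O(|e|(1-r))$. Young's inequality then gives \eqref{key} from the case $e=0$, with a smaller $c_0$.

\emph{Step 2: the lower face.} For a radial function $G$ we have
\begin{align*}
\cL[G]={}&\alpha r^{\gamma-2}G\tr X+\big(\alpha(\gamma-2)r^{\gamma-2}G+2r^{\gamma-1}G'-(G')^2\big)X\hat p\cdot\hat p\\
&+G''|X\hat p|^2+\frac{G'}r\big(|X|^2-|X\hat p|^2\big).
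\end{align*}
We make the coefficient of $X\hat p\cdot\hat p$ vanish by solving, for decreasing $r$,
\[
G'=r^{\gamma-1}+\big(r^{2\gamma-2}+\alpha(\gamma-2)r^{\gamma-2}G\big)^{1/2},\qquad G(1)=\frac1\gamma .
\]
Then $G'(1)=1+\Lambda$. As long as $G\ge0$ we have $G'\ge2r^{\gamma-1}$, hence $G\le(2r^\gamma-1)/\gamma$. Thus $G$ vanishes at some $r_0\in(0,1)$, and the solution continues a little beyond $r_0$. On $[r_0,1]$ we have $G'>0$ and $H-G\ge(1-r^\gamma)/\gamma$. Differentiating the equation gives $G''>0$ there.

If $\tr X=H-G$ and $r\in[r_0,1]$, it follows that
\begin{equation}\label{lower}
-\cL[G]\le-\alpha r^{\gamma-2}G\,(H-G)-c|X|^2 .
\end{equation}
Near $r=1$ the first term is at most $-c(1-r)$. Away from $r=1$ it is nonpositive, and $|X|\ge(H-G)/\sqrt N\ge c$. Hence $-\cL[G]\le-c(|X|^2+1-r)$ on $[r_0,1]$.

If $r_1<r_0$ is close to $r_0$, then \eqref{lower} and the bound $|X|\ge c$ persist on $[r_1,r_0]$, where $G$ is as small as we wish. So the same conclusion holds on $[r_1,1]$. We take $G^-=G$ on $[r_1,1]$ and $G^-=G(r_1)<0$ on $[0,r_1]$.

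\emph{Step 3: the upper face.} If $G^+=M^\alpha/\gamma$ for a positive radial function $M$, the chain rule gives $\cL^+=\frac\alpha\gamma M^{\alpha-1}\cM[M]$, where
\[
\cM[M]=r^{\gamma-2}M\tr X+B_M\,X\hat p\cdot\hat p+\tr(D^2M\,X^2).
\]
If $M',M''\le0$ and $\tr X\le H-M^\alpha/\gamma$, then
\begin{equation}\label{upper}
\cM[M]\le-P_M+|B_M||X\hat p|-|M''||X\hat p|^2-\frac{|M'|}{r}\big(|X|^2-|X\hat p|^2\big).
\end{equation}
Let $M$ be given by Lemma \ref{profile}. It is a $C^2$ function of $p$, and the right-hand side of \eqref{upper} is nonpositive. This is not a strict inequality at $p=0$, so we perturb $M$ there. Put
\[
\widetilde M=M+\eta\chi,\qquad \chi=\big(\tfrac14-r^2\big)_+^3,\qquad0<\eta\le1,
\]
and let $\tr X=H-\widetilde M^\alpha/\gamma$. Since $\widetilde M\ge M$, we have $\cM[M]\le0$.

Near $p=0$ we have $D^2\chi\le-\frac14I$ and $|M'|+|\chi'|\le Cr$. Therefore
\[
\cM[\widetilde M]\le\cM[\widetilde M]-\cM[M]\le-\frac\eta4|X|^2+C\eta\,(r^{\gamma-2}+r^2)\,|X| ,
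\]
with $C$ independent of $\eta$. Also $|X|\ge(1-r^\gamma)/(\gamma\sqrt N)$. Hence there is $r_*\in(0,\frac12)$, independent of $\eta$, such that $\cM[\widetilde M]\le-c\eta(|X|^2+1)$ for $r\le r_*$.

Now fix $\eta$ so small that $\widetilde M'<0$ and $\widetilde M''<0$ on $[r_*,1]$, and $B_{\widetilde M}^2<4|\widetilde M''|P_{\widetilde M}$ on $[r_*,1)$. This is possible because $\widetilde M=M$ for $r\ge\frac12$. On $[r_*,1]$ we have $P_{\widetilde M}\ge c(1-r)$ and $|B_{\widetilde M}|\le C(1-r)$. So the ratio $B_{\widetilde M}^2/(4|\widetilde M''|P_{\widetilde M})$ tends to $0$ as $r\to1$, and its supremum over $[r_*,1)$ is less than $1$. Then \eqref{upper}, applied to $\widetilde M$, gives $\cM[\widetilde M]\le-c(|X|^2+1-r)$ on $[r_*,1]$.

We take $G^+=\widetilde M^\alpha/\gamma$. Then $G^+\ge1/\gamma$ and $(G^+)'(1)=\frac\alpha\gamma M'(1)=1-\Lambda$.
\end{proof}

Our region is the compact set
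\[
\cK=\big\{(y,p)\in\R\times\R^N:\ |p|\le1,\ G^-(p)\le y\le G^+(p)\big\}.
\]
It is a neighborhood of the origin, and its boundary is the union of the graphs of $G^+$ and $G^-$.

\section{Interior regularity of solutions}

\subsection{A pointwise bound for the gradient and the density}

\begin{thm}\label{pointwise}
Assume \eqref{range}. Let $(u,m)$ be a classical solution of \eqref{mfg}, with $\lambda=0$, in a neighborhood of a closed ball $\overline B_\rho(x_0)$, $\rho\le1$. Then
\[
|Du(x_0)|+m(x_0)^{\alpha/\gamma}\le\frac C\rho\Big(1+\osc_{B_\rho(x_0)}u\Big),
\]
where $C$ depends only on $N,\gamma,\alpha$ and on a bound for the $C^2$ norms of $b$ and $V$ in the ball.
\end{thm}

\begin{proof}
We may assume $x_0=0$ and $u(0)=0$. Put $\omega=1+\osc_{B_\rho}u$.

\emph{Step 1: the contact point.} Let $\eps\in(0,1)$ be a small constant, to be fixed in terms of $N,\gamma,\alpha$. For $K\in\R$ we define in $B_\rho$
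\[
\zeta=-\log\Big(1-\frac{|x|^2}{\rho^2}\Big),\qquad a=K-\frac{\eps u^2}{2\omega^2}+\zeta,
\]
and
\[
\sigma=(k\,Da+b)\cdot Du-V,\qquad k=\frac{\gamma\Lambda^2}{\alpha}.
\]
The function $a$ is the logarithm of the size of the region. The function $\sigma$, which does not depend on $K$, is the shift of the corner. We claim that
\begin{equation}\label{claim}
\Phi_K(x):=\big(e^{-\gamma a}(F-\sigma),\,e^{-a}Du\big)\in\cK\qquad\text{for all }x\in B_\rho,
\end{equation}
whenever $e^K\ge A\omega/\rho$. Here $A\ge2$ is a large constant with the same dependence as $C$ in the statement.

The claim proves the theorem. Indeed, take $e^K=A\omega/\rho$. Since $a(0)=K$ and $Da(0)=0$, we get $|Du(0)|\le e^K$ and $F(0)\le Ce^{\gamma K}+|b(0)||Du(0)|+|V(0)|$.

Suppose that the claim fails. The map $\Phi_K$ extends continuously by $0$ to $\partial B_\rho$, and it tends to $0$ uniformly as $K\to\infty$. Let $K$ be the supremum of the values for which \eqref{claim} fails. Then $e^K\ge A\omega/\rho$, the inclusion \eqref{claim} holds, and $\Phi_K(\bar x)\in\partial\cK$ at some $\bar x\in B_\rho$.

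\emph{Step 2: rescaling.} Put $t=e^{a(\bar x)}$, so that $t\ge\frac{A\omega}{2\rho}e^{\zeta(\bar x)}\ge1$. Put also
\[
\ell=t^{1-\gamma},\qquad\delta=\frac{t^{2-\gamma}}{\omega}\le1,\qquad\tau=\eps\delta .
\]
We change variables by $x=\bar x+\ell y$, and we replace $u,F,V,\sigma,b,a$ with
\[
t^{\gamma-2}u,\quad t^{-\gamma}F,\quad t^{-\gamma}V,\quad t^{-\gamma}\sigma,\quad\ell b,\quad a-\log t .
\]
This preserves \eqref{equ}, \eqref{eqF}, the formula for $\sigma$ and \eqref{claim}. In the new variables $a$ vanishes at the contact point, and
\[
a=\text{const}-\tfrac12\eps\delta^2u^2+\zeta,\qquad|\delta u|\le1 .
\]
From now on everything is evaluated at the contact point.

The $j$-th derivatives of $\zeta$ are at most $C(\ell e^{\zeta}/\rho)^j$ for $1\le j\le3$. Those of $b$ and $V$ are at most $C\ell^{j+1}$ for $0\le j\le2$. Moreover $\ell=\delta\omega/t\le2\delta\rho e^{-\zeta}/A$. Hence, once $\eps$ is fixed, we can choose $A$ so large that
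\begin{equation}\label{small}
\begin{gathered}
|D\zeta|+|b|+|V|\le\tau,\\
|D^2\zeta|+|D^3\zeta|+|Db|+|D^2b|+|DV|+|D^2V|\le\tau^2 .
\end{gathered}
\end{equation}
In the rest of the proof, constants depend only on $N,\gamma,\alpha$.

\emph{Step 3: derivatives at the contact point.} Let $p=Du$, $r=|p|\le1$ and $X=D^2u$. We write $\cR$ for any quantity bounded by $C(\tau^2+\tau|X|+\tau|X|^2)$. Since $\eps\delta^2\le\tau$ and $\eps\delta^2|u|\le\tau$, we obtain from \eqref{small}
\begin{equation}\label{da}
\begin{aligned}
Da&=O(\tau),& D^2a&=-\eps\delta^2\,p\otimes p+O(\tau|X|+\tau^2),\\
\sigma&=O(\tau),& D\sigma&=-k\eps\delta^2r^2p+O(\tau|X|+\tau^2).
\end{aligned}
\end{equation}

Let $G=G^\pm$ be the function on whose graph the contact occurs, so that $F=G(p)+\sigma$. Take $\eps$ small. For the plus sign, we then have $F\ge1/(2\gamma)$. For the minus sign, $F>0$ gives $G^-(p)>-c_0$, hence $r>r_1$.

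In both cases $Z=e^{\gamma a}G(e^{-a}Du)$ is of class $C^2$ near the contact point. By \eqref{claim}, the function $\pm(Z+\sigma-F)$ has a local minimum there. Setting $\Gamma=\gamma G(p)-p\cdot DG(p)$, we deduce
\begin{equation}\label{first}
DF=X\,DG+\Gamma\,Da+D\sigma,\qquad\pm\big(\Delta Z+\Delta\sigma-\Delta F\big)\ge0 .
\end{equation}
In particular $|DF|\le C(|X|+\tau)$. Differentiating \eqref{equ} gives
\begin{equation}\label{third}
D\Delta u=XH_p-DF+O(\tau|X|+\tau^2),\qquad|D\Delta u|\le C(|X|+\tau).
\end{equation}
It follows that
\[
D\Delta a=-\eps\delta^2\big(2Xp+p\tr X+u\,D\Delta u\big)+D\Delta\zeta=O(\tau|X|+\tau^2).
\]
We can now compute the three Laplacians in \eqref{first}:
\begin{align*}
\Delta\sigma&=(k\,D\Delta a+\Delta b)\cdot p+2\tr\big((k\,D^2a+Db)X\big)\\
&\quad+(k\,Da+b)\cdot D\Delta u-\Delta V=\cR,\\
\Delta Z&=\tr(D^2G\,X^2)+DG\cdot(XH_p-DF)-\eps\delta^2r^2\,\Gamma+\cR,\\
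-\Delta F&=H_p\cdot DF+\alpha G\,H_{pp}:X+\beta\frac{|DF|^2}F+\cR .
\end{align*}
For the minus sign, we drop the nonpositive term $-\beta|DF|^2/F$ from the inequality in \eqref{first}. For the plus sign, we use $|DF|^2/F=|X\,DG|^2/G+\cR$. Substituting the expressions for $DF$ and $D\sigma$, we arrive at
\begin{equation}\label{sum}
\begin{split}
0\le{}&\cL^\pm(p,X)\pm\Gamma\,(H_p-DG)\cdot Da\\
&\mp\eps\delta^2r^2\big(\Gamma+k(H_p-DG)\cdot p\big)+\cR .
\end{split}
\end{equation}

\emph{Step 4: conclusion.} By Proposition \ref{region}(ii), at $r=1$ we have $\Gamma=\pm\Lambda$ and $H_p-DG=\pm\Lambda p$. Hence
\begin{gather*}
\Gamma\,(H_p-DG)=\Lambda^2p+O(1-r),\\
\pm r^2\big(\Gamma+k(H_p-DG)\cdot p\big)=\Lambda(1+k)+O(1-r).
\end{gather*}
On the other hand, \eqref{equ} and the definition of $\sigma$ give
\[
e=\tr X-H+G=-k\,p\cdot Da=O(\tau),\qquad\text{so that}\qquad\frac\alpha\gamma\,e=-\Lambda^2\,p\cdot Da .
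\]
When we insert \eqref{key} in \eqref{sum}, the terms containing $\Lambda^2p\cdot Da$ therefore cancel, for either sign. Since $\Lambda(1+k)\ge1$, we are left with
\[
0\le-c_0\big(|X|^2+1-r\big)-\eps\delta^2+C\big(\tau(1-r)+\tau^2+\tau|X|+\tau|X|^2\big).
\]
Recall that $\tau=\eps\delta\le\eps$. For small $\eps$, Young's inequality yields $0\le-\eps\delta^2+C\eps^2\delta^2$. This is false if $\eps<1/C$, and \eqref{claim} is proved.
\end{proof}

\subsection{Bounds in terms of the mass}

\begin{proof}[Proof of Theorem \ref{teo1}]
Let $B$ be a ball of radius at most $1$ with $B\subset\subset\Omega'$. Choose $\xi\in C_c^\infty(\Omega')$ with $0\le\xi\le1$ and $\xi=1$ on $B$. We multiply the first equation of \eqref{mfg} by $\xi^2$, integrate by parts and use Young's inequality. Since $m^\alpha\le1+m$, we get
\[
\int_B|Du|^\gamma dx\le C\Big(1+\int_{\Omega'}m\,dx\Big).
\]

Let $d(x)=\operatorname{dist}(x,\partial B)$ and $S=\sup_Bd^N|Du|$. Given $x\in B$, take $\rho=d(x)/2$, so that $|Du|\le S\rho^{-N}$ in $B_\rho(x)$. For every $\eta>0$ we have the interpolation inequality
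\[
\osc_{B_\rho(x)}u\le\eta\rho\,\|Du\|_{L^\infty(B_\rho(x))}+C_\eta\,\rho^{1-N}\|Du\|_{L^1(B_\rho(x))}.
\]
Together with Theorem \ref{pointwise}, it gives
\[
S\le C\big(1+\eta S+C_\eta\|Du\|_{L^1(B)}\big),
\]
with $C$ independent of $\eta$. Choosing $\eta$ small, we bound $S$. This bounds $Du$, and so the oscillation of $u$, on smaller concentric balls. Theorem \ref{pointwise} then bounds $m$ as well. We conclude by covering $\Omega''$.
\end{proof}

\section{The mean field game system on the torus}

We now prove Theorem \ref{teo2}.

\subsection{Existence of solutions}
Let $J$ be the set of $s\in[0,1]$ for which \eqref{mfg}, with $(sb,sV)$ in place of $(b,V)$, has a classical solution with $\int m=1$ and $\int u=0$. Constants give a solution for $s=0$. We show that $J$ is closed and open.

At a minimum point of $u$ we find $\lambda\ge-\|V\|_\infty$. Integrating the first equation over $\T^N$ gives
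\[
\lambda\le\int\big(m^\alpha+|V|+|b||Du|-H(Du)\big)dx\le C .
\]
By Theorem \ref{teo1}, $Du$ and $m$ are bounded uniformly in $s\in J$. By (E1) and $\int m=1$, $m$ is uniformly positive. By (E2), the solutions form a relatively compact set in $C^3\times C^2\times\R$. Hence $J$ is closed.

Next, fix $q>\max(N,2)$. The system defines a $C^1$ map of $s$ and of $(u,m,\lambda)\in W^{2,q}\times W^{1,q}\times\R$, under the two normalizations and the condition $m>0$. Its values lie in the product of $L^q$ with the zero mean elements of $W^{-1,q}$. Its differential at a solution is a compact perturbation of the isomorphism $(v,n,l)\mapsto(-\Delta v+l,-\Delta n)$, where $v$ and $n$ have zero mean.

An element of the kernel of the differential satisfies
\begin{gather*}
-\Delta v+(H_p+sb)\cdot Dv+l=\alpha m^{\alpha-1}n,\\
-\Delta n-\dive\big(n(H_p+sb)+mH_{pp}Dv\big)=0 .
\end{gather*}
Testing the first equation with $n$ and the second with $v$, we obtain
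\[
\int\big(\alpha m^{\alpha-1}n^2+mH_{pp}Dv\cdot Dv\big)dx=0 ,
\]
so $n=0$. Testing the first equation with $m$ then gives $l=0$, and the strong maximum principle gives $v=0$. Thus the differential is invertible. By the implicit function theorem and (E2), $J$ is open, and therefore $1\in J$.

\subsection{Uniqueness of solutions}
We use the variational interpretation of the system, which goes back to \cite{LL}. It will also be needed in Section 6.

\begin{lem}\label{min}
Let $(u,m,\lambda)$ be a classical solution on $\T^N$ with $\int m=1$, and let $w=-m(H_p(Du)+b)$. Then
\begin{equation}\label{lambda}
\lambda=\int\big(mL(x,w/m)+m^{1+\alpha}+Vm\big)dx .
\end{equation}
Moreover, $(m,w)$ minimizes $\cE$ among the pairs $(m',w')\in L^{1+\alpha}\times L^1$ such that $m'$ is a probability density and $\Delta m'=\dive w'$.
\end{lem}

\begin{proof}
We have $m'L(x,w'/m')\ge-w'\cdot Du-m'(H(Du)+b\cdot Du)$, with equality for $(m,w)$. Since $\int w'\cdot Du=-\int m'\Delta u$, the first equation of \eqref{mfg} gives
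\[
\int m'L(x,w'/m')\,dx\ge\lambda-\int m'(m^\alpha+V)\,dx ,
\]
again with equality for $(m,w)$. This proves \eqref{lambda}. The minimality follows from the convexity of $m\mapsto m^{1+\alpha}$.
\end{proof}

The functional $\cE$ is convex. Its term $m^{1+\alpha}$ is strictly convex in $m$, and for fixed $m$ it is strictly convex in $w$. So it has at most one minimizer in a convex class on which it is not identically $+\infty$. Hence two classical solutions have the same $m$ and $w$. Since $m>0$ and $H_p$ is injective, they have the same $Du$, and then the same $u$ and $\lambda$. This completes the proof of Theorem \ref{teo2}.

\section{Non-smooth domains}

The estimate of Theorem \ref{teo1} involves no boundary data. We can therefore confine the agents by a large potential, and pass to the limit inside the domain.

\begin{proof}[Proof of Theorem \ref{teo3}]
Place $\overline\Omega$ in the interior of a cube, which we regard as a flat torus. Modify $b$ and $V$ away from $\overline\Omega$ so that they are periodic. Let $\psi\ge0$ be a smooth periodic function which vanishes, in the cube, exactly on $\overline\Omega$. Let $(u_j,m_j,\lambda_j)$ be the solution given by Theorem \ref{teo2} for the potential $V+j\psi$, and put $w_j=-m_j(H_p(Du_j)+b)$.

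By Lemma \ref{min}, every pair $(m',w')$ confined to $\Omega$ satisfies
\begin{equation}\label{comp}
\cE(m_j,w_j)+j\int\psi m_j\,dx\le\cE(m',w').
\end{equation}
The right-hand side is finite for $m'=\varphi^2$ and $w'=Dm'$, where $\varphi\in C_c^\infty(\Omega)$ and $\int\varphi^2=1$, because $\gamma'<2$. Using also \eqref{lambda}, we get
\[
|\lambda_j|+\int\Big(m_j\Big|\frac{w_j}{m_j}\Big|^{\gamma'}+m_j^{1+\alpha}+j\psi m_j\Big)dx\le C .
\]
In particular $(m_j)$ is equi-integrable, and it tends to $0$ in $L^1_{loc}$ outside $\overline\Omega$. The same holds for $(w_j)$, since $\int_E|w_j|\le C(\int_Em_j)^{1/\gamma}$ for every measurable set $E$.

In $\Omega$ the data do not depend on $j$. By Theorem \ref{teo1}, $Du_j$ and $m_j$ are locally bounded there, uniformly in $j$. By (E1), a subsequence of $(m_j)$ converges locally uniformly in $\Omega$ to some $m$, which we extend by zero. Since $|\partial\Omega|=0$, the convergence also holds in $L^1$ of the torus. Hence $\int_\Omega m=1$.

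As $\Omega$ is connected, Harnack's inequality shows that the $m_j$ are uniformly positive on compact subsets of $\Omega$. We subtract constants from the $u_j$ and use (E2). Along a further subsequence, $(u_j,m_j,\lambda_j)$ converges locally in $C^3\times C^2\times\R$ to a classical solution $(u,m,\lambda)$ in $\Omega$.

Let $w=-m(H_p(Du)+b)$, extended by zero. Then $w_j\to w$ in $L^1$, so $(m,w)$ is confined to $\Omega$. Fatou's lemma and \eqref{comp} show that it minimizes $\cE$ in this class. The minimizer is unique by the convexity argument at the end of Section 5.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{profile}]
Put
\[
c=\frac\gamma\alpha(\Lambda-1)=\frac{\gamma-2}{1+\Lambda},\qquad\text{so that}\qquad\gamma-2=2c+\frac\alpha\gamma c^2,\quad\gamma+\alpha c=\gamma\Lambda .
\]
We choose $\kappa\in(0,1)$ such that
\begin{equation}\label{kappa}
\frac{1+c}{\gamma\Lambda}<\kappa<\frac{4(\gamma-1)}{\gamma(\gamma-2)(1+\Lambda)} .
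\end{equation}
This is possible for two reasons. The lower bound is less than $1$. Moreover, since $1+c=(\gamma-1+\Lambda)/(1+\Lambda)$, it is less than the upper bound exactly when $(\gamma-1)(\gamma-2)<(3\gamma-2)\Lambda$.

For $x\ge1$ let
\[
z=z(x)=\frac c{1+\kappa(x-1)} .
\]
Let $x=x(r)$, $0<r\le1$, solve $rx'=-(\gamma+\alpha z)x$ with $x(1)=1$, and define $M=(r^\gamma x)^{1/\alpha}$. Then $rM'=-zM$, so $M(1)=1$ and $M'(1)=-c$. Since $x\ge r^{-\gamma}$, we have $0<z\le Cr^\gamma$. Thus $M$ is bounded and $-Cr^{\gamma-1}\le M'<0$.

Differentiating $rM'=-zM$, and using $dz/dx=-\kappa z^2/c$, we find $M''=-qM/r^2$, where
\begin{align*}
q&=(\gamma+\alpha z)\frac{\kappa xz^2}c-z-z^2\\
&=\frac{z^2}c\Big((\gamma-1)\kappa(x-1)+(\gamma+\alpha zx)\kappa-1-c\Big).
\end{align*}
Because $\kappa<1$ we have $zx\ge c$. So the first inequality in \eqref{kappa} gives
\begin{equation}\label{q}
q>\frac{(\gamma-1)\kappa}{c}\,z^2(x-1)\ge0 .
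\end{equation}
Also $q\le Cz$. This proves the bounds on $M''$, and shows that $M\in C^2([0,1])$.

Next, we have $P_M=r^{2\gamma-2}M(x-1)/\gamma$ and $B_M=r^{\gamma-2}ME$, where
\[
E=\gamma-2-2z-\frac\alpha\gamma xz^2=2(c-z)+\frac\alpha\gamma(c^2-xz^2).
\]
The inequality to be proved is therefore
\begin{equation}\label{goal}
\gamma E^2<4q\,(x-1)\qquad\text{for }x>1 .
\end{equation}
From the definition of $z$,
\[
c-z=\kappa z(x-1),\qquad c^2-xz^2=z(x-1)\big(\kappa c-(1-\kappa)z\big).
\]
Hence
\[
E=z(x-1)\Theta,\qquad\Theta=\kappa(1+\Lambda)-\frac\alpha\gamma(1-\kappa)z .
\]
In particular $B_M(1)=0$.

Clearly $\Theta\le\kappa(1+\Lambda)$. Using $z\le c$, \eqref{kappa} and $1+c\ge\gamma/(1+\Lambda)$, we also get
\[
\Theta\ge2\kappa\Lambda-(\Lambda-1)>\frac2{1+\Lambda}-(\Lambda-1)>0,
\]
since $\Lambda^2<2$. By the second inequality in \eqref{kappa} and the identity $c(1+\Lambda)=\gamma-2$, it follows that
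\[
\gamma E^2\le\gamma\kappa^2(1+\Lambda)^2z^2(x-1)^2\le\frac{4(\gamma-1)\kappa}{c}\,z^2(x-1)^2 .
\]
Together with \eqref{q}, this gives \eqref{goal}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CLLP} P. Cardaliaguet, J.-M. Lasry, P.-L. Lions, A. Porretta, \emph{Long time average of mean field games}, Netw. Heterog. Media 7 (2012), 279--301.

\bibitem{CCS} K. N. Chueh, C. C. Conley, J. A. Smoller, \emph{Positively invariant regions for systems of nonlinear diffusion equations}, Indiana Univ. Math. J. 26 (1977), 373--392.

\bibitem{Ci} M. Cirant, \emph{Stationary focusing mean-field games}, Comm. Partial Differential Equations 41 (2016), 1324--1346.

\bibitem{CG1} M. Cirant, A. Goffi, \emph{On the problem of maximal $L^q$-regularity for viscous Hamilton--Jacobi equations}, Arch. Ration. Mech. Anal. 240 (2021), 1521--1534.

\bibitem{CG2} M. Cirant, A. Goffi, \emph{Maximal $L^q$-regularity for parabolic Hamilton--Jacobi equations and applications to mean field games}, Ann. PDE 7 (2021); arXiv:2007.14873.

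\bibitem{Ev} L. C. Evans, \emph{The perturbed test function method for viscosity solutions of nonlinear PDE}, Proc. Roy. Soc. Edinburgh Sect. A 111 (1989), 359--375.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem{Go} A. Goffi, \emph{Quantitative maximal $L^2$-regularity for viscous Hamilton--Jacobi PDEs in 2D and mean field games}, arXiv:2603.09515.

\bibitem{GP} A. Goffi, F. Pediconi, \emph{Sobolev regularity for nonlinear Poisson equations with Neumann boundary conditions on Riemannian manifolds}, Forum Math. 35 (2023); arXiv:2110.15450.

\bibitem{GNS} D. A. Gomes, L. Nurbekyan, M. Sedjro, \emph{One-dimensional forward-forward mean-field games}, Appl. Math. Optim. 74 (2016), 619--642.

\bibitem{HCM} M. Huang, R. P. Malham\'e, P. E. Caines, \emph{Large population stochastic dynamic games: closed-loop McKean--Vlasov systems and the Nash certainty equivalence principle}, Commun. Inf. Syst. 6 (2006), 221--252.

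\bibitem{Ko} F. Kong, \emph{Endpoint maximal regularity for superquadratic Hamilton--Jacobi equations and applications to ergodic mean-field games systems}, arXiv:2608.25066.

\bibitem{LL} J.-M. Lasry, P.-L. Lions, \emph{Mean field games}, Jpn. J. Math. 2 (2007), 229--260.

\bibitem{LP} T. Leonori, A. Porretta, \emph{Gradient bounds for elliptic problems singular at the boundary}, Arch. Ration. Mech. Anal. 202 (2011), 663--705.

\bibitem{MS} A. R. M\'esz\'aros, F. J. Silva, \emph{On the variational formulation of some stationary second-order mean field games systems}, SIAM J. Math. Anal. 50 (2018), 1255--1277.

\bibitem{Mo} L. Modica, \emph{A gradient bound and a Liouville theorem for nonlinear Poisson equations}, Comm. Pure Appl. Math. 38 (1985), 679--684.

\bibitem{PV} E. A. Pimentel, V. Voskanyan, \emph{Regularity for second-order stationary mean-field games}, Indiana Univ. Math. J. 66 (2017), 1--22.

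\bibitem{PR} A. Porretta, M. Ricciardi, \emph{Mean field games under invariance conditions for the state space}, Comm. Partial Differential Equations 45 (2020), 146--190.

\bibitem{PR2} A. Porretta, M. Ricciardi, \emph{Ergodic problems for second-order mean field games with state constraints}, Commun. Pure Appl. Anal. 23 (2024).

\end{thebibliography}

\end{document}
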